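\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Mgn}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\I}{\mathsf{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\FB}{\mathcal{F}_n^{\mathsf{Bur}}}
\newcommand{\FO}{\mathcal{F}_n^{\mathsf{Ok}}}
\newcommand{\FP}{\mathcal{F}_n^{\mathsf{Perm}}}

\title[Permutohedral formula for the $n$-point function]{Permutohedral formula for the $n$-point function and a short proof of the Buryak--Okounkov identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
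We show that Buryak's and Okounkov's expressions for the $n$-point function of psi-classes are two evaluations of one Gaussian integral over a permutohedron. This gives a short elementary proof, with no principal values and no separate diagonal terms, of the theorem of Alexandrov, Hern\'andez Iglesias, and Shadrin that the two expressions agree. The divergence theorem on the same polytope yields the KdV equation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For $2g-2+n>0$ put $\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g\coloneqq\int_{\Mgn}\psi_1^{d_1}\cdots\psi_n^{d_n}$, which vanishes unless $\sum d_i=3g-3+n$. These numbers can be collected into the free energy or into the $n$-point functions:
\[
F\coloneqq\sum_{g,n}\sum_{d_1,\dots,d_n}\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g\frac{t_{d_1}\cdots t_{d_n}}{n!},
\qquad
\mathcal{F}_n\coloneqq\sum_{g}\sum_{d_1,\dots,d_n}\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g\,x_1^{d_1}\cdots x_n^{d_n}.
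\]
The Witten conjecture~\cite{Wit} says that $\exp(F)$ is a tau-function of the KdV hierarchy. Kontsevich~\cite{Kon} proved it with ribbon graphs. Later proofs go through Hurwitz numbers~\cite{OP,KL}, Weil--Petersson volumes~\cite{Mir}, and, recently, the Toda lattice~\cite{Yang} and tautological relations~\cite{BLS}.

A proof through double ramification cycles was completed by Alexandrov, Hern\'andez Iglesias, and Shadrin~\cite{AHS}. It joins two explicit formulas. Starting from~\cite{BSSZ}, Buryak~\cite{Bur} wrote $\mathcal{F}_n$ as a Gaussian integral $\FB$. Okounkov~\cite{Oko} had shown that an alternating sum $\FO$ of integrals over orthants produces a KdV tau-function. The main theorem of~\cite{AHS} is the identity $\FB=\FO$.

We know of two earlier proofs of this identity. The one in~\cite{AHS} symmetrizes Buryak's integrand by means of six lemmas on permutations. It then splits the integral into singular summands, reads them as principal values, and moves their contours with a multidimensional Sokhotski--Plemelj formula, keeping track of the contributions of all diagonals. The other proof is indirect: both sides equal $\mathcal{F}_n$, by~\cite{Bur} and by~\cite[Section~2]{Oko}. It needs the geometry of double ramification cycles, Kontsevich's ribbon graph formula, and the edge asymptotics of random matrices.

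Our proof shows that both sides equal a Gaussian integral over an explicit convex polytope $Z$. It has three steps.
\begin{enumerate}
\item We write the indicator function of $Z$ as an alternating sum over ordered set partitions.
\item Integrated against a Gaussian, this sum is Okounkov's formula.
\item Integrated against an exponential, the same sum is Buryak's integrand. Buryak's integral is then just the Fourier transform of a Gaussian.
\end{enumerate}
The argument starts from the two definitions and uses no result of the papers above. All integrals converge absolutely, no contour is moved, and all of Okounkov's terms are treated alike.

The tools are classical, and we prove the cases that we need. The polytope $Z$ is a generalized permutohedron in the sense of~\cite{Pos}. Lemma~\ref{lem:ie} is a variant of the Brianchon--Gram relation (see~\cite{AS} for this class of polytopes), and the involution in its proof is the usual conical contraction of a poset~\cite{Qui}. Equation~\eqref{eq:LV} is the Lawrence--Varchenko decomposition~\cite{Law,Var}, and its Laplace transform is Brion's formula~\cite{Bri}; see also~\cite{Ear} for permutohedral cones. Cutting a cyclic path at its minimum is a standard device for random walks, cf.~\cite{Spi}.

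Two of our computations have counterparts in~\cite{AHS}. Lemma~\ref{lem:sym} is their Proposition~3.1. It is also a form of the Kleiss--Kuijf relations for Parke--Taylor factors~\cite{KK,DDM}, and we prove it by one partial fraction expansion. The completion of the square in Section~\ref{sec:square} is a real version of the imaginary shift in their Lemma~4.1.

For $n=2$ the polytope is a segment, and our integral is the error function in~\cite[Section~2.6.2]{Oko}. To our knowledge, the formula for general $n$ and the interpretation of Buryak's integrand as the Laplace transform of a polytope are new.

\subsection{Organization of the paper}
Section~\ref{sec:formulas} contains the definitions and the main theorem. Sections~\ref{sec:ie}, \ref{sec:ok}, and~\ref{sec:bur} carry out the three steps. Section~\ref{sec:kdv}, which is not part of that proof, derives the KdV equation from the integral over $Z$.

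\section{Three formulas for the $n$-point function}\label{sec:formulas}

As usual, we include the unstable genus zero terms $x_1^{-2}$ in $\mathcal{F}_1$ and $(x_1+x_2)^{-1}$ in $\mathcal{F}_2$. Throughout, $x_1,\dots,x_n$ are positive real numbers with sum $X$, and $[n]\coloneqq\{1,\dots,n\}$. For $S\subseteq[n]$ we write $x_S\coloneqq\sum_{i\in S}x_i$, and likewise for other vectors. The Gaussian density of variance $x$ is
\[
\gamma_x(y)\coloneqq\frac{e^{-y^2/(2x)}}{\sqrt{2\pi x}}.
\]

\subsection{Buryak's formula}
Put $\zeta(z)\coloneqq e^{z/2}-e^{-z/2}$, $v_i\coloneqq(a_i,x_i)$, and $(a,x)\wedge(a',x')\coloneqq ax'-a'x$. Let $P_1\coloneqq1/x_1$ and, for $n\geq2$,
\begin{equation}\label{eq:P}
P_n(a;x)\coloneqq\sum_{\substack{\tau\in\Sym_n\\ \tau(1)=1}}\ \prod_{j=2}^{n-1}x_{\tau(j)}\ \prod_{j=1}^{n-1}
\frac{\zeta\bigl((v_{\tau(1)}+\dots+v_{\tau(j)})\wedge v_{\tau(j+1)}\bigr)}{v_{\tau(j)}\wedge v_{\tau(j+1)}}.
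\end{equation}
The singularities in $a$ are removable~\cite[Remark~1.6]{BSSZ}; this also follows from Proposition~\ref{prop:laplace} below. With $\I=\sqrt{-1}$, set
\begin{equation}\label{eq:Bur}
\FB\coloneqq\frac{e^{X^3/24}}{X}\int_{\R^n}P_n(\I a;x)\prod_{i=1}^n\gamma_{x_i}(a_i)\,da_i.
\end{equation}

\begin{theorem}[Buryak~\cite{Bur}]\label{thm:bur}
The $n$-point function $\mathcal{F}_n$ equals $\FB$ for every $n\geq1$.
\end{theorem}

\subsection{Okounkov's formula}
For $z_1,\dots,z_\ell>0$, and with $s_{\ell+1}\coloneqq s_1$, let
\begin{equation}\label{eq:E}
\mathcal{E}(z_1,\dots,z_\ell)\coloneqq\int_{\R_{\geq0}^\ell}\prod_{j=1}^\ell
\exp\left(\frac{z_j^3}{12}-\frac{(s_j-s_{j+1})^2}{4z_j}-\frac{(s_j+s_{j+1})z_j}{2}\right)\frac{ds_j}{\sqrt{4\pi z_j}}.
\end{equation}
Set
\begin{equation}\label{eq:Ok}
\FO\coloneqq\prod_{i=1}^n\sqrt{\frac{2\pi}{x_i}}\ \sum_{[I_1,\dots,I_\ell]}(-1)^{\ell-1}\,
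\mathcal{E}\left(\frac{x_{I_1}}{2^{1/3}},\dots,\frac{x_{I_\ell}}{2^{1/3}}\right).
\end{equation}
The sum runs over all partitions of $[n]$ into any number $\ell$ of nonempty blocks, and over the $(\ell-1)!$ cyclic orders of the blocks.

\begin{theorem}[Okounkov~{\cite[Section~3]{Oko}}]\label{thm:ok}
The free energy formed from the coefficients of the functions $\FO$, $n\geq1$, is the logarithm of the KdV tau-function that satisfies the string equation.
\end{theorem}

\subsection{Main theorem}
Let $H_n\coloneqq\{y\in\R^n: y_1+\dots+y_n=0\}$, with the measure $dy\coloneqq dy_1\cdots dy_{n-1}$. Any $n-1$ of the coordinates give the same measure, and $H_1$ is a point of mass one. Define
\[
f(S)\coloneqq\frac{x_S(X-x_S)}{2},\qquad Z\coloneqq\{y\in H_n:\ y_S\leq f(S)\text{ for all }S\subseteq[n]\}.
\]
The inequalities for $\{i\}$ and its complement give $|y_i|\leq f(\{i\})$, so $Z$ is compact. It is a segment for $n=2$ and a hexagon for $n=3$. Our third formula is
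\begin{equation}\label{eq:Perm}
\FP\coloneqq\frac{e^{X^3/24}}{X\,x_1\cdots x_n}\int_Z\exp\left(-\sum_{i=1}^n\frac{y_i^2}{2x_i}\right)dy.
\end{equation}

\begin{theorem}\label{thm:main}
For all $n\geq1$ and all $x_1,\dots,x_n>0$,
\[
\FB=\FP=\FO.
\]
\end{theorem}

The equality of the outer terms is~\cite[Theorem~2.3]{AHS}. Theorems~\ref{thm:bur} and~\ref{thm:ok} play no role in its proof. Combined with it, they give the Witten conjecture, as in~\cite{AHS}.

\section{Inclusion--exclusion}\label{sec:ie}

A \emph{flag} is a chain $\emptyset=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_\ell=[n]$ of any length $\ell\geq1$. Equivalently, it is a linearly ordered partition of $[n]$ into the blocks $I_j\coloneqq S_j\setminus S_{j-1}$. Let $h_S$ be the indicator function of $\{y\in H_n:y_S>f(S)\}$.

\begin{lemma}\label{lem:ie}
The indicator function of $Z$ is
\begin{equation}\label{eq:ie}
\mathbf{1}_Z=\sum_{\mathrm{flags}}(-1)^{\ell-1}h_{S_1}\cdots h_{S_{\ell-1}}.
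\end{equation}
\end{lemma}

\begin{proof}
Fix $y\in H_n$ and put $\delta(S)\coloneqq y_S-f(S)$, so that $\delta(\emptyset)=\delta([n])=0$. A flag contributes if and only if $\delta(S_j)>0$ for $0<j<\ell$. If $y\in Z$, only the flag with $\ell=1$ contributes, and the sum is $1$.

If $y\notin Z$, choose a set $M$ that maximizes $\delta$. Then $\delta(M)>0$. For every $S$,
\[
\delta(S\cup M)+\delta(S\cap M)-\delta(S)-\delta(M)=x_{S\setminus M}\,x_{M\setminus S}\geq0,
\]
and hence $\delta(S\cup M)\geq\delta(S)$. In a contributing flag, let $S_j$ be the largest member that does not contain $M$, and put $T\coloneqq S_j\cup M$. Then $S_j\subsetneq T\subseteq S_{j+1}$. Also $\delta(T)>0$, because $T=M$ if $j=0$ and $\delta(T)\geq\delta(S_j)$ otherwise. In particular, $T\neq[n]$.

Delete $T$ from the flag if it is present, and insert it if it is not. The result is a contributing flag with the same $S_j$ and $T$ and the opposite sign. This operation is an involution, so the sum is $0$.
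\end{proof}

\section{The Okounkov side}\label{sec:ok}

\begin{proposition}\label{prop:ok}
For every $n\geq1$, $\FO=\FP$.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:ok}}
Let $\mathcal{E}_*$ be the part of the integral~\eqref{eq:E} over the region where $s_1$ is the smallest coordinate. The integrand is invariant under simultaneous cyclic shifts of $s$ and $z$. Cutting the orthant according to which coordinate is smallest therefore writes $\mathcal{E}$ as the sum of $\mathcal{E}_*$ over the $\ell$ cyclic shifts of its arguments. So in~\eqref{eq:Ok} we may replace $\mathcal{E}$ by $\mathcal{E}_*$ and sum over flags instead of cyclically ordered partitions.

\begin{lemma}\label{lem:flag}
For every flag,
\[
\mathcal{E}_*\left(\frac{x_{I_1}}{2^{1/3}},\dots,\frac{x_{I_\ell}}{2^{1/3}}\right)
=\frac{e^{X^3/24}}{X}\int_{H_n}h_{S_1}\cdots h_{S_{\ell-1}}\prod_{i=1}^n\gamma_{x_i}(y_i)\,dy.
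\]
\end{lemma}

Summing over flags with Lemma~\ref{lem:ie}, we obtain the proposition:
\[
\FO=\prod_{i=1}^n\sqrt{\frac{2\pi}{x_i}}\cdot\frac{e^{X^3/24}}{X}\int_Z\prod_{i=1}^n\gamma_{x_i}(y_i)\,dy=\FP.
\]

\subsection{Proof of Lemma~\ref{lem:flag}}\label{sec:square}
Write $z_j\coloneqq x_{I_j}$. Substitute $s_{j+1}=2^{1/3}(r+b_j)$ for $0\leq j\leq\ell$, where $b_0=b_\ell=0$ and $r,b_1,\dots,b_{\ell-1}>0$. The variable $r$ enters only through the factor $e^{-rX}$, so the left hand side equals
\begin{equation}\label{eq:bridge}
\frac{1}{X\prod_j\sqrt{2\pi z_j}}\int_{\R_{>0}^{\ell-1}}e^{-(q_1+\dots+q_\ell)}\,db,
\qquad
q_j\coloneqq\frac{(b_j-b_{j-1})^2}{2z_j}+\frac{(b_{j-1}+b_j)z_j}{2}-\frac{z_j^3}{24}.
\end{equation}

Define $\eta\in H_\ell$ by $\eta_1+\dots+\eta_j=b_j+f(S_j)$, so that $d\eta=db$. Put $m_j\coloneqq X/2-x_{S_j}$. Then $z_j=m_{j-1}-m_j$ and $f(S_j)=X^2/8-m_j^2/2$, whence
\[
\eta_j=b_j-b_{j-1}+z_j\,\frac{m_{j-1}+m_j}{2}.
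\]
Squaring gives
\[
\frac{\eta_j^2}{2z_j}=q_j+\left(m_jb_j-\frac{m_j^3}{6}\right)-\left(m_{j-1}b_{j-1}-\frac{m_{j-1}^3}{6}\right).
\]
In the sum over $j$ the brackets telescope to $X^3/24$, since $b_0=b_\ell=0$ and $m_0=-m_\ell=X/2$. Thus~\eqref{eq:bridge} equals
\[
\frac{e^{X^3/24}}{X}\int_{\Omega}\prod_{j=1}^\ell\gamma_{z_j}(\eta_j)\,d\eta,
\qquad
\Omega\coloneqq\{\eta\in H_\ell:\ \eta_1+\dots+\eta_j>f(S_j)\text{ for }0<j<\ell\}.
\]
This is also the right hand side of the lemma. Indeed, the functions $h_{S_j}$ depend only on the block sums $\eta_j=y_{I_j}$. Integrating $\prod_{i\in I_j}\gamma_{x_i}(y_i)$ with $\eta_j$ fixed gives $\gamma_{z_j}(\eta_j)$, by the convolution rule $\gamma_x*\gamma_{x'}=\gamma_{x+x'}$. \qed

\section{The Buryak side}\label{sec:bur}

Buryak's integrand is the Laplace transform of $Z$.

\begin{proposition}\label{prop:laplace}
For every $n\geq1$ and $a\in\mathbb{C}^n$,
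\begin{equation}\label{eq:laplace}
x_1\cdots x_n\,P_n(a;x)=\int_Z\exp\left(\sum_{i=1}^n\frac{a_iy_i}{x_i}\right)dy.
\end{equation}
\end{proposition}

\begin{corollary}\label{cor:bur}
For every $n\geq1$, $\FB=\FP$.
\end{corollary}

\begin{proof}
Insert~\eqref{eq:laplace} into~\eqref{eq:Bur}. Since $Z$ is compact, we may integrate over $a$ first. It remains to use $\int_\R e^{\I ay/x}\gamma_x(a)\,da=e^{-y^2/(2x)}$ in each variable.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:laplace}}
Put $p_i\coloneqq a_i/x_i$, so that $v_i\wedge v_k=x_ix_k(p_i-p_k)$. In~\eqref{eq:laplace} the left hand side is meromorphic in $a$ and the right hand side is entire. We may therefore assume that the $p_i$ are real and $p_1>\dots>p_n$.

Given a flag, list its blocks $I_1,\dots,I_\ell$ one after another, each in increasing order. This produces a permutation $\sigma\in\Sym_n$. Write $\sigma[j]\coloneqq\{\sigma(1),\dots,\sigma(j)\}$. The flags that produce a given $\sigma$ are obtained by choosing among the sets $\sigma[1],\dots,\sigma[n-1]$: the set $\sigma[j]$ is compulsory if $\sigma(j)>\sigma(j+1)$ and optional otherwise. Grouping the terms of~\eqref{eq:ie} by $\sigma$ gives
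\begin{equation}\label{eq:LV}
\mathbf{1}_Z=\sum_{\sigma\in\Sym_n}\ \prod_{j:\,\sigma(j)>\sigma(j+1)}\bigl(-h_{\sigma[j]}\bigr)\prod_{j:\,\sigma(j)<\sigma(j+1)}\bigl(1-h_{\sigma[j]}\bigr).
\end{equation}

We integrate the term of $\sigma$ against $e^{\sum p_iy_i}$ in the coordinates $r_j\coloneqq y_{\sigma[j]}$, $1\leq j<n$. Here $dy=dr$ and $\sum p_iy_i=\sum u_jr_j$, where $u_j\coloneqq p_{\sigma(j)}-p_{\sigma(j+1)}$ is negative exactly when $\sigma(j)>\sigma(j+1)$. The integral is thus a product of $n-1$ absolutely convergent factors,
\[
-\int_{f(\sigma[j])}^{\infty}e^{u_jr}\,dr\quad\text{if }u_j<0,
\qquad\qquad
\int_{-\infty}^{f(\sigma[j])}e^{u_jr}\,dr\quad\text{if }u_j>0.
\]
In both cases the factor equals $e^{u_jf(\sigma[j])}/u_j$. Since $f(\sigma[j])=\frac12\sum_{i\leq j<k}x_{\sigma(i)}x_{\sigma(k)}$, the exponents add up to
\[
\sum_{j=1}^{n-1}u_jf(\sigma[j])=\frac12\sum_{i<k}x_{\sigma(i)}x_{\sigma(k)}\bigl(p_{\sigma(i)}-p_{\sigma(k)}\bigr)=\frac12\sum_{i<k}v_{\sigma(i)}\wedge v_{\sigma(k)}.
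\]
So the right hand side of~\eqref{eq:laplace} is
\[
A_n(p;v)\coloneqq\sum_{\sigma\in\Sym_n}\frac{\exp\left(\frac12\sum_{i<k}v_{\sigma(i)}\wedge v_{\sigma(k)}\right)}{\prod_{j=1}^{n-1}\bigl(p_{\sigma(j)}-p_{\sigma(j+1)}\bigr)}.
\]
By~\eqref{eq:P}, the left hand side is
\[
B_n(p;v)\coloneqq\sum_{\substack{\tau\in\Sym_n\\ \tau(1)=1}}\ \prod_{j=1}^{n-1}
\frac{\zeta\bigl((v_{\tau(1)}+\dots+v_{\tau(j)})\wedge v_{\tau(j+1)}\bigr)}{p_{\tau(j)}-p_{\tau(j+1)}}.
\]
The proposition now follows from the next lemma, in which $p$ is no longer tied to $v$.

\begin{lemma}\label{lem:sym}
For arbitrary $v_1,\dots,v_n\in\mathbb{C}^2$ and distinct $p_1,\dots,p_n\in\mathbb{C}$, $A_n(p;v)=B_n(p;v)$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:sym}}
Clearly $A_1=B_1=1$. For $n\geq2$, sorting the terms of $B_n$ by $k=\tau(2)$ gives
\begin{equation}\label{eq:rec}
B_n(p;v)=\sum_{k=2}^n\frac{\zeta(v_1\wedge v_k)}{p_1-p_k}\,B_{n-1}(p_k,p';\,v_1+v_k,v'),
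\end{equation}
where $p'$ and $v'$ are the lists $p$ and $v$ without the entries $1$ and $k$. It suffices to show that $A_n$ obeys the same recursion.

As a function of $p_1$, the sum $A_n$ is rational, vanishes at infinity, and has at most simple poles, at $p_2,\dots,p_n$. The residue at $p_k$ comes from the words $\sigma(1)\cdots\sigma(n)$ in which $1$ and $k$ are adjacent. Merge these two letters into one letter carrying $p_k$ and $v_1+v_k$. The words $\cdots1k\cdots$ and $\cdots k1\cdots$ contribute the term of the merged word in $A_{n-1}$, multiplied by $e^{(v_1\wedge v_k)/2}$ and by $-e^{-(v_1\wedge v_k)/2}$, respectively. Hence the residue is
\[
\zeta(v_1\wedge v_k)\,A_{n-1}(p_k,p';\,v_1+v_k,v'),
\]
and the partial fraction expansion of $A_n$ in $p_1$ is the recursion~\eqref{eq:rec}. \qed

\medskip

Proposition~\ref{prop:ok} and Corollary~\ref{cor:bur} together prove Theorem~\ref{thm:main}.

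\section{The KdV equation}\label{sec:kdv}

The integral over $Z$ also leads from Buryak's theorem to the Witten conjecture without Theorem~\ref{thm:ok}. For nonempty $S\subseteq[n]$, let $Q_g(S)$ be the genus $g$ part of $\mathcal{F}_{|S|}$ in the variables $(x_i)_{i\in S}$. Put $Q_g\coloneqq Q_g([n])$ and $Q_{-1}\coloneqq0$.

We use two known consequences of the string and dilaton equations. First, the conjecture follows once $U=\partial_{t_0}^2F$ satisfies the single equation $\partial_{t_1}U=U\partial_{t_0}U+\frac1{12}\partial_{t_0}^3U$; see~\cite{KL,LX}. Second, this equation is equivalent to the recursion of Liu and Xu,
\begin{equation}\label{eq:LX}
(2g+n-1)XQ_g-\frac{X^4}{12}Q_{g-1}
=\frac12\sum_{\substack{S\sqcup T=[n]\\ S,T\neq\emptyset}}\ \sum_{g_1+g_2=g}x_S^2\,x_T^2\,Q_{g_1}(S)\,Q_{g_2}(T),
\qquad g\geq0,\ n\geq1,
\end{equation}
where the pairs $(S,T)$ are ordered. This is~\cite[Lemma~4]{Yang}, symmetrized in $S$ and $T$ and divided by $X$.

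\begin{proposition}
The equality $\mathcal{F}_n=\FP$, given by Theorem~\ref{thm:bur} and Corollary~\ref{cor:bur}, implies~\eqref{eq:LX}.
\end{proposition}

\begin{proof}
Put $W(y)\coloneqq X^3/24-\sum_iy_i^2/(2x_i)$. Scaling $x$ by $\lambda$ scales $Z$ by $\lambda^2$ and $W$ by $\lambda^3$. Taking the part of degree $3g-3+n$ in~\eqref{eq:Perm}, we find
\begin{equation}\label{eq:genus}
x_1\cdots x_n\,XQ_g=\int_Z\frac{W^g}{g!}\,dy.
\end{equation}
For $n=1$ this gives~\eqref{eq:LX} at once. For $n\geq2$ we apply the divergence theorem on $Z$ to the vector field $(W^g/g!)\,y$. Its divergence in $H_n$ is
\[
(2g+n-1)\frac{W^g}{g!}-\frac{X^3}{12}\,\frac{W^{g-1}}{(g-1)!},
\]
where the last term is absent for $g=0$. By~\eqref{eq:genus}, its integral is $x_1\cdots x_n$ times the left hand side of~\eqref{eq:LX}.

The boundary of $Z$ consists of the faces $y_S=f(S)$, one for each pair $(S,T)$. As for any generalized permutohedron (see~\cite{AA}), these faces are products. Explicitly, write $y_i=y_i'+x_ix_T/2$ for $i\in S$ and $y_i=y_i''-x_ix_S/2$ for $i\in T$, so that $y'_S=y''_T=0$ on the face. For $K\subseteq S$ and $L\subseteq T$,
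\[
f(K\cup L)-y_{K\cup L}=\left(\frac{x_Kx_{S\setminus K}}{2}-y'_K\right)+\left(\frac{x_Lx_{T\setminus L}}{2}-y''_L\right)+x_Lx_{S\setminus K}.
\]
The last term is nonnegative, and it vanishes if $L=\emptyset$ or $K=S$. So the face is $Z_S\times Z_T$, where the subscripts indicate the same construction in the variables indexed by $S$ and by $T$. Since $X^3=x_S^3+x_T^3+3x_Sx_TX$, on this face $W(y)=W_S(y')+W_T(y'')$. The outward flux through it is therefore
\[
f(S)\int_{Z_S\times Z_T}\frac{(W_S+W_T)^g}{g!}\,dy'\,dy''
=x_1\cdots x_n\,\frac{x_S^2x_T^2}{2}\sum_{g_1+g_2=g}Q_{g_1}(S)\,Q_{g_2}(T),
\]
again by~\eqref{eq:genus}. Summing over the faces gives~\eqref{eq:LX}.
\end{proof}

\end{document}
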